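\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\icx}{\geq_{\mathrm{icx}}}

\begin{document}

\title{Discretely Sampled Variance Options under Leverage: the Convex Order Conjecture and its Critical Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Options on realized variance are commonly priced as if they were written on the quadratic variation. The increasing convex order conjecture asserts that this underprices every call. It is known to be true for independent volatility, and it can fail for positive correlation. We study negative correlation, the case relevant to equity markets. For a general class of one-factor models we compute the pricing error to first order for calls, puts and volatility swaps. Its sign is governed by a critical correlation, $-1/\sqrt2$, which is the same in the Heston, Hull--White, GARCH and 3/2 models. Between this value and zero, every call is underprized once the sampling is fine enough. Below it, each of the four families contains counterexamples to the conjecture. In the Heston and Hull--White models we obtain the order itself, for all strikes at once. In the rough Bergomi model the order holds at fine sampling for every negative correlation.

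KEY WORDS: realized variance, volatility swaps, convex order, leverage, Heston model, rough volatility
\end{abstract}

\section{Introduction}

Volatility derivatives settle on a finite sum of squared returns, while most pricing formulas refer to its limit, the quadratic variation. Jarrow, Kchia, Larsson and Protter \cite{JKLP} asked when this substitution is legitimate. They bounded the error for variance swaps and left the error for volatility swaps aside. Their open question on convergence in the 3/2 model was answered by Bernard, Cui and McLeish \cite{BCM}, and Bernard and Cui \cite{BC} expanded the variance swap rate in several models. The substitution matters much more for nonlinear payoffs. Corrections for these were proposed in \cite{DFG,KM,Sepp}.

Numerical work going back to B\"uhler \cite{Buehler} suggests that the error has a fixed direction. Griessler and Keller-Ressel \cite{GK} stated this as a conjecture: realized variance dominates quadratic variation in increasing convex order. They proved it for conditionally independent increments with symmetric jumps, which in a diffusion model means zero correlation $\rho$ between the price and its volatility. For $\rho>0$ it can fail already for the variance swap \cite{BC}. For $\rho<0$ the variance swap has the conjectured sign, and we know of no earlier proof or counterexample. (Gatheral's convex order conjecture, recently studied in \cite{Lucic}, is a different statement and concerns local volatility.)

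Our first result, Theorem~\ref{T:exp}, identifies the term of order $1/n$ in the pricing error, where $n$ is the number of returns. It covers calls, puts and volatility swaps in a general class of one-factor models. The term has two parts. One is the convexity correction predicted by the central limit theorem for realized variance \cite{BNS}. The other contains the effect of leverage. It has the same order and can have the opposite sign.

Theorem~\ref{T:sign} decides which part prevails. Under a mean reversion condition, the error has the conjectured sign at every strike if $-1/\sqrt2\le\rho\le0$. For any other correlation it has the wrong sign at some strike, provided the level of volatility is low enough. The critical value does not depend on the coefficients of the model.

A sign at each strike is weaker than an order, because the sampling frequency required could grow with the strike. Theorem~\ref{T:order} closes this gap in the Heston and Hull--White models. In particular,
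\begin{quote}
\emph{the conjectured order holds at all sufficiently fine samplings, in every Heston model with correlation $\rho\in(-1,1)$, if and only if $-1/\sqrt2\le\rho\le0$.}
\end{quote}
For weak negative correlation we obtain the order for every $n\geq1$. Theorem~\ref{T:rough} proves it at fine sampling in the rough Bergomi model, with no restriction on $\rho\le0$.

Two points remain open. We do not know whether the order holds for every $n\ge1$ on the whole interval $[-1/\sqrt2,0]$. In the GARCH and 3/2 models, our conclusion is uniform only over bounded sets of strikes.

The telescoping argument behind Theorem~\ref{T:exp} is that of Talay and Tubaro \cite{TT} for the Euler scheme. The lower bound for calls obtained by conditioning on the quadratic variation was used for numerical purposes by Zheng and Kwok \cite{ZK}.

Section 2 sets up the contracts and the models. Section 3 derives the expansion and determines its sign. Section 4 treats specific models.

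\section{Framework}

Let $W$ and $W'$ be independent Brownian motions on a filtered probability space satisfying the usual conditions, and put $B=\rho W+\sqrt{1-\rho^2}\,W'$ with $\rho\in(-1,1)$. Interest rates are zero and prices are expectations under $P$. The asset follows
\[
dS_t=\theta S_t\sqrt{v_t}\,dB_t ,
\]
where $v\geq0$ is continuous and adapted to $W$. The constant $\theta>0$ sets the level of volatility. Each family in Section~4 is closed under $v\mapsto\theta^2v$, so varying $\theta$ does not lead out of the family.

\subsection{Options on realized variance}

Fix a maturity $T$, and let $h=T/n$ and $t_j=jh$. Write $\delta_jY=Y_{t_j}-Y_{t_{j-1}}$ for any process $Y$, and set
\[
Q_t=\int_0^tv_s\,ds,\qquad X_t=\int_0^t\sqrt{v_s}\,dB_s-\frac\theta2Q_t,\qquad R^n_{t_k}=\sum_{j=1}^k(\delta_jX)^2 .
\]
Since $\ln(S/S_0)=\theta X$, the realized variance is $\theta^2R_T^n$ and its continuous approximation is $\theta^2Q_T$. We absorb $\theta^2$ into the payoff $f$ and study the pricing error
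\[
\Delta_n(f)=Ef(R^n_T)-Ef(Q_T).
\]
Let $f_K(r)=(r-K)^+$. The conjectured relation $R^n_T\icx Q_T$ means that $\Delta_n(f_K)\ge0$ for all $K\ge0$. Equivalently, $Ef(R^n_T)\geq Ef(Q_T)$ for every increasing convex $f$. By convexity,
\begin{equation}\label{eq:lower}
\Delta_n(f_K)\ \ge\ \Gamma_n(K):=E\big[(R^n_T-Q_T)\mathbf 1_{\{Q_T>K\}}\big].
\end{equation}

\textbf{Notation.} The positive constants $c$ and $C$ may change from line to line. They may depend on the model and on $T$ and $\theta$, but not on $n$, and they are locally uniform in $\rho$. We put $J_k=[2^{-k}v_0,2^kv_0]$. The set $D_n$ consists of the pairs $s<t$ lying in a common sampling interval. Its area is $T^2/(2n)$.

\subsection{Mathematical preliminaries}

Except in the rough volatility model of Section~\ref{S:log}, the variance is a diffusion,
\[
dv_t=\mu(v_t)\,dt+\eta(v_t)\,dW_t,\qquad v_0>0 .
\]
We write $E_x$ when it starts from $x$, and we put $\gamma(x)=\sqrt x\,\eta(x)$. With a function $\varphi$ on $[0,\infty)$ we associate
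\[
\Phi(t,r,x)=E_x\,\varphi(r+Q_t).
\]
The following assumptions will be verified in the examples.

\begin{itemize}
\item[(A1)] The functions $\mu$ and $\gamma$ are $C^1$ on $[0,\infty)$ and $C^\infty$ on $(0,\infty)$. We have $\mu(0)\ge0=\eta(0)$, $\eta>0$ on $(0,\infty)$, $\mu'\le C$ and $|\mu'(x)|+|\gamma'(x)|\le C(1+x)$.
\item[(A2)] There are $p'>p\ge2$ such that the following hold on every bounded time interval. First, $E_xv_t^{p'}\le C(1+x)^{p'}$. Second, for $\varphi\in C_b^2$ the derivatives $\Phi_x$ and $\Phi_{xx}$ are jointly continuous for $t,r,x\geq 0$, and
\[
(1+x)|\Phi_x|+(1+x)^2|\Phi_{xx}|\le C\|\varphi\|_{C^2}(1+x)^{p-2}.
\]
\end{itemize}

Under (A1), $\eta$ is locally $\frac12$-H\"older and $\eta^2(x)\le Cx(1+x)^2$. The equation has a unique nonnegative, nonexplosive strong solution $v^x$, which increases with $x$ \cite[Section 5.2]{KS}. Since $\mu'\le C$, we have $E(v_t^y-v_t^x)\le e^{Ct}(y-x)$ for $y\geq x$, so $\Phi_x$ is bounded. Also $\Phi_t=E_x[v_t\varphi'(r+Q_t)]$. Thus $\Phi_t$, $\Phi_r$ and $\Phi_x$ are nonnegative when $\varphi$ is nondecreasing. By (A2) and It\^o's formula,
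\begin{equation}\label{eq:pde}
\Phi_t=\cL\Phi,\qquad \cL=x\partial_r+\mu\partial_x+\tfrac12\eta^2\partial_x^2 .
\end{equation}

Let $\bar v=\sup_{t\le T}v_t$. The Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{eq:bdg}
E_x\sup_{t\le T}\Big|\int_0^t\eta(v_s)dW_s\Big|\le C(E_x\bar v)^{1/2}\Big(E_x\int_0^T(1+v_s)^2ds\Big)^{1/2}.
\end{equation}
After localization, this and the moment bound in (A2) show that $E_x\bar v<\infty$. Finally, the exponential martingale inequality gives, for each $k$,
\begin{equation}\label{eq:exit}
P_x(v\text{ leaves }J_{k+1}\text{ before time }t)\le Ce^{-c/t},\qquad x\in J_k .
\end{equation}

\section{The error of the continuous approximation}

Assumptions (A1) and (A2) are in force throughout this section.

\subsection{Size of the error}

Define the operators
\[
\cA=\rho\gamma(x)\partial_x-\tfrac\theta2x,\qquad \cG=x^2\partial_r+\cA^2 .
\]
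For a payoff $f$ with $f'\in C_b^2$, take $\varphi=f'$ and put
\begin{equation}\label{eq:B}
\cB(f)=\int_0^TE\big[\cG\Phi(T-t,Q_t,v_t)\big]dt .
\end{equation}
The part $x^2\partial_r$ contributes the convexity correction $E[f''(Q_T)\int_0^Tv_t^2dt]$.

We call $f$ \emph{admissible} if $f(r)=f^\circ(r)+\int_{\mathbb R}e^{i\omega r}w(\omega)d\omega$ for $r\geq0$, where $(f^\circ)'\in C_b^2$ and $w\in L^1$. We then set $\cB(f)=\cB(f^\circ)+\int\cB(e^{i\omega\cdot})w(\omega)d\omega$. The proof below shows that this is well defined.

\begin{theorem}\label{T:exp}
For every admissible payoff $f$,
\[
\Delta_n(f)=\frac Tn\,\cB(f)+o\Big(\frac1n\Big).
\]
Calls, puts and the volatility swap payoff $\sqrt r$ are admissible. Moreover $|\Delta_n(f_K)|\le C/n$ for all $K$, the limit $\cB(f_K)$ is continuous in $(K,\rho)\in[0,\infty)\times(-1,1)$, and the expansion for calls is locally uniform in $(K,\rho)$.
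\end{theorem}

We prepare the proof with two lemmas. The first concerns a single sampling interval. Let $F(r,x)$ be a complex function on $[0,\infty)^2$, with $F$ and $F_r$ continuous and $F(0,\cdot)\in C^2$. Put
\begin{align*}
\cE_hF(x)&=E_x\int_{Q_h}^{X_h^2}F(r,v_h)\,dr,\\
\|F\|&=\sup\big(|F|+|F_r|\big)+\sup_x\frac{(1+x)|F_x(0,x)|+(1+x)^2|F_{xx}(0,x)|}{(1+x)^{p-2}} .
\end{align*}

\begin{lemma}\label{L:step}
For $h\le T$ we have $|\cE_hF(x)|\le C\|F\|h^2(1+x)^p$. If $\|F\|<\infty$, then $h^{-2}\cE_hF(x)\to\cG F(0,x)$ as $h\to0$. This limit also holds along convergent sequences of $x$, $\rho$ and $F$, provided $\|F\|$ stays bounded and $F$ and the derivatives above converge locally uniformly.
\end{lemma}

\begin{proof}
Let $m=1+x$ and $\varepsilon=hm$. By (A2) and the BDG inequality, $\|Q_h\|_{p'}\le C\varepsilon$ and $\|X_h\|_{p'}^2\le C(\varepsilon+\varepsilon^2)$. This proves the bound when $\varepsilon\ge1$.

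Assume $\varepsilon<1$. Put $V=v-x$, $Z=X^2-Q$ and $\sigma=h\wedge\inf\{t:|V_t|\ge m/2\}$. Before $\sigma$ we have $|\mu|+\gamma\le Cm^2$ and $\eta^2\le Cm^3$. Hence $\sup_{t\le\sigma}(|X_t|+|V_t|/m)$ is $O(\sqrt\varepsilon)$ in every $L^q$, and $P_x(\sigma<h)=O(\varepsilon^N)$ for every $N$. Since $p'>2$, H\"older's inequality shows that replacing $h$ by $\sigma$ changes $\cE_hF(x)$ by $O(\varepsilon^3\|F\|)$. With all processes evaluated at $\sigma$, Taylor's formula gives
\begin{align}
\int_Q^{X^2}F(r,v)dr={}&ZF(0,x)+ZVF_x(0,x)\notag\\
&+ZV^2\int_0^1(1-u)F_{xx}(0,x+uV)du+\int_Q^{X^2}\!\!\int_0^rF_r(u,v)\,du\,dr .\label{eq:taylor}
\end{align}

The last two terms have expectation $O(\varepsilon^2m^{p-2}\|F\|)$. As $h\to0$, the pair $h^{-1/2}(X_\sigma,V_\sigma)$ converges, with all moments, to a centered Gaussian pair with variances $x$ and $\eta^2(x)$ and covariance $\rho\gamma(x)$. Also $Q_\sigma/h\to x$. After division by $h^2$, the two expectations therefore tend to $\rho^2\gamma^2F_{xx}$ and $x^2F_r$.

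For the first two terms, $dZ=2X\,dX$ gives
\begin{align*}
E_xZ_\sigma&=-\theta E_x\int_0^\sigma X_tv_t\,dt,\\
E_x[Z_\sigma V_\sigma]&=E_x\int_0^\sigma\big\{Z_t\mu(v_t)+X_t\big(2\rho\gamma(v_t)-\theta v_tV_t\big)\big\}dt .
\end{align*}
For $g\in C^1$, write $g(v_t)=g(x)+\int_x^{v_t}g'$ and use $E_xX_{t\wedge\sigma}=-\frac\theta2E_xQ_{t\wedge\sigma}$. This shows that
\[
\Big|E_x\int_0^\sigma X_tg(v_t)dt\Big|\le Ch\varepsilon\sup_{[0,2m]}\big(|g|+m|g'|\big).
\]
By the Gaussian limit, the same expectation equals $\frac12h^2\cA g(x)+o(h^2)$. It follows that $E_xZ_\sigma=O(\varepsilon^2)$ and $E_x[Z_\sigma V_\sigma]=O(m\varepsilon^2)$, which completes the bound. The term containing $\mu$ is $o(h^2)$, because $\mu$ is continuous and $E_xZ_{t\wedge\sigma}=O(h^2)$. Therefore
\[
h^{-2}E_xZ_\sigma\to\tfrac14\theta^2x^2-\tfrac12\theta\rho\gamma,\qquad h^{-2}E_x[Z_\sigma V_\sigma]\to\rho^2\gamma\gamma'-\theta\rho x\gamma .
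\]
The four limits in (\ref{eq:taylor}) add up to $\cG F(0,x)$. Each step is valid along convergent sequences as in the statement.
\end{proof}

Let $f'\in C_b^2$ and $u(t,r,x)=E_xf(r+Q_t)$, so that $u_r=\Phi$. The numbers $Eu(T-t_j,R^n_{t_j},v_{t_j})$ run from $Ef(Q_T)$ at $j=0$ to $Ef(R_T^n)$ at $j=n$. Taking differences and using the Markov property,
\begin{equation}\label{eq:tel}
\Delta_n(f)=\sum_{j=0}^{n-1}E\big[\cE_hF_j(v_{t_j})\big],\qquad F_j(r,x)=\Phi(T-t_{j+1},R^n_{t_j}+r,x),
\end{equation}
where $R^n_{t_j}$ is held fixed when $\cE_h$ is applied. Lemma~\ref{L:step} and (A2) yield
\begin{equation}\label{eq:smooth}
|\Delta_n(f)|\le Ch\|f'\|_{C^2}.
\end{equation}
The second lemma removes the derivatives from this bound when $f$ is a Fourier mode.

\begin{lemma}\label{L:fourier}
We have $\sup_{\omega\in\mathbb R}|\Delta_n(e^{i\omega\cdot})|\le Ch$.
\end{lemma}

\begin{proof}
By (\ref{eq:smooth}) and complex conjugation, we may assume that $\omega$ exceeds a large constant. We may also assume that $h$ is small.

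\emph{Step 1: cancellation over a short time.} Suppose $\omega\le h^{-3/5}$, and choose a multiple $\ell$ of $h$ in $[\omega^{-3/5},2\omega^{-3/5}]$. Let $A$ denote $Q$ or $R^n$. We claim that for bounded Borel $G$,
\begin{equation}\label{eq:half}
\big|E_x[e^{i\omega A_\ell}G(v_\ell)]\big|\le\tfrac12\sup|G|,\qquad x\in J_4 .
\end{equation}
By (\ref{eq:exit}) we may stop when $v$ leaves $J_5$. The $L^2$ norm of $\omega(R^n_\ell-Q_\ell)$ is then $O(\omega\sqrt{\ell h})=O(\omega^{-2/15})$, so it suffices to treat $A=Q$.

The process $\zeta_t=\int_x^{v_t}dy/\eta(y)$ is a Brownian motion with bounded drift. By Girsanov's theorem, removing the drift on $[0,\ell]$ costs $o(1)$ in total variation. Now $v_\ell$ is a function of $\zeta_\ell$, and
\[
Q_\ell=x\ell+\eta(x)\int_0^\ell\zeta_tdt+O_P(\ell^2).
\]
Given $\zeta_\ell$, the integral is Gaussian with variance $\ell^3/12$. As $\omega\to\infty$ we have $\omega\ell^2\to0$ and $\omega^2\ell^3\to\infty$, and (\ref{eq:half}) follows.

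Let $k=\lfloor\omega^{3/10}\rfloor$ and $s=k\ell\le2\omega^{-3/10}$. Apply (\ref{eq:half}) on $k$ consecutive intervals, discarding the event that $v$ is outside $J_4$ at the start of one of them. For $x\in J_3$ this bounds $|E_x[e^{i\omega A_s}G(v_s)]|$ by $(2^{-k}+Ce^{-c/s})\sup|G|$. Truncating $G$, we obtain for all $q>1$ and $N$
\begin{equation}\label{eq:decay}
\big|E_x[e^{i\omega A_s}G(v_s)]\big|\le C_{q,N}\,\omega^{-N}\big(E_x|G(v_s)|^q\big)^{1/q},\qquad x\in J_3 .
\end{equation}
For $A=Q$ the grid plays no role, and no upper bound on $\omega$ is needed.

\emph{Step 2: the range $\omega>h^{-3/5}$.} By (\ref{eq:decay}), $|Ee^{i\omega Q_T}|\le Ch$. Given $W$, the returns are independent Gaussian variables with variances $(1-\rho^2)\delta_jQ$. Hence
\[
|Ee^{i\omega R^n_T}|\le E\prod_{j=1}^n\big(1+4\omega^2(1-\rho^2)^2(\delta_jQ)^2\big)^{-1/4}.
\]
If $v$ stays in $J_1$ until time $h^{1/10}$, the product is at most $\exp(-ch^{-1/10})$. By (\ref{eq:exit}), the expectation is $O(h)$.

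\emph{Step 3: the range $\omega\le h^{-3/5}$.} Let $U(t,x)=E_xe^{i\omega Q_t}$. The $j$th term in (\ref{eq:tel}) is $E[e^{i\omega R^n_{t_j}}g_j(v_{t_j})]$, where
\[
g_j(x)=E_x\big[(e^{i\omega X_h^2}-e^{i\omega Q_h})U(T-t_{j+1},v_h)\big],\qquad |g_j(x)|\le C\omega^3h^2(1+x)^p .
\]
We show that every term is $O(h^2)$. If $t_j\ge s$, condition at time $s$ and use (\ref{eq:decay}) with $A=R^n$, $q=p'/p$ and $N=3$.

If $t_j<s$, the event $\{v_{t_j}\notin J_1\}$ contributes $O(h^2)$, by (\ref{eq:exit}) and H\"older's inequality. It remains to bound $g_j$ on $J_1$. Let $t=T-t_{j+1}$, so that $t\ge s$. By (\ref{eq:decay}) and the Markov property, $U$ and $U_t=i\omega E_x[v_te^{i\omega Q_t}]$ are $O(\omega^{-N})$ on $J_3$ for every $N$. So is $U_x$, by the bound $|U_{xx}|\le C\omega^2$ and the interpolation inequality
\[
\|U_x\|_\infty\le C\big(\|U\|_\infty+\|U\|_\infty^{1/2}\|U_{xx}\|_\infty^{1/2}\big)
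\]
on $J_3$. By (\ref{eq:pde}), so is $U_{xx}$.

Take a smooth cutoff $0\le\chi\le1$, equal to one on $J_2$ and supported in $J_3$. The part $\chi U$ contributes $O(h^2)$ to $g_j$ on $J_1$, by Lemma~\ref{L:step}. The part $(1-\chi)U$ contributes at most $2P_x(v_h\notin J_2)=O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\protect\ref{T:exp}]
First let $f'\in C_b^2$. By (\ref{eq:tel}),
\[
h^{-1}\Delta_n(f)=\int_0^TE\big[h^{-2}\cE_hF_j(v_{t_j})\big]dt,\qquad j=\lfloor t/h\rfloor .
\]
We have $(R^n_{t_j},v_{t_j})\to(Q_t,v_t)$ in probability. Lemma~\ref{L:step} identifies the limit of the integrand, and it gives uniform integrability because $p'>p$. Thus $h^{-1}\Delta_n(f)\to\cB(f)$. By Lemma~\ref{L:fourier}, $\cB(e^{i\omega\cdot})$ is bounded in $\omega$, and dominated convergence extends the limit to admissible $f$. These arguments also apply along any sequence $\rho_n\to\rho$.

Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero. The Fourier transforms of $\chi(r)r^+$ and $\chi(r)\sqrt{r^+}$ are $O(|\omega|^{-2})$ and $O(|\omega|^{-3/2})$. So $r^+$ and $\sqrt r$ are admissible, and by translation and parity so are all calls and puts. Translation by $K$ acts boundedly and continuously on the pair $((f^\circ)',w)\in C_b^2\times L^1$ obtained for $r^+$. By (\ref{eq:smooth}) and Lemma~\ref{L:fourier}, the functions $K\mapsto h^{-1}\Delta_n(f_K)$ are therefore uniformly bounded and equicontinuous. Consequently the limit holds along every sequence $(K_n,\rho_n)\to(K,\rho)$, which proves the remaining assertions.
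\end{proof}

\subsection{Sign of the error}

Put $\beta(x)=\mu(x)-\gamma(x)\gamma'(x)/(2x)$. By (\ref{eq:pde}) we have $\gamma^2\Phi_{xx}=2x(\Phi_t-x\Phi_r-\mu\Phi_x)$. Substituting this into $\cG\Phi$ gives the identity on which the sign depends:
\begin{align}
\cG\Phi={}&(1-2\rho^2)\,x^2\Phi_r+2\rho^2x\,(\Phi_t-\beta\Phi_x)\notag\\
&-\theta\rho\gamma\,\big(x\Phi_x+\tfrac12\Phi\big)+\tfrac14\theta^2x^2\Phi .\label{eq:key}
\end{align}
Leverage thus removes the fraction $2\rho^2$ of the convexity correction. We use two further conditions, one for each direction of the theorem.

\begin{itemize}
\item[(M)] $\Phi_t\ge\beta\Phi_x$ for $x>0$, whenever $\varphi\in C_b^\infty$ is nondecreasing.
\item[(S)] $\eta(x)\ge c\min(x,1)^2$, and $-\ln Ee^{-\lambda Q_T}=o(\lambda^{3/4})$ as $\lambda\to\infty$, for every $T$.
\end{itemize}

Condition (M) is a weak form of mean reversion, and Lemma~\ref{L:M} derives it from the coefficients. Condition (S) says that small values of $Q_T$ are not too unlikely.

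\begin{theorem}\label{T:sign}
\begin{itemize}
\item[(i)] Assume (M) and $-1/\sqrt2\le\rho\le0$. For all $T$, $\theta$ and $K\geq0$,
\begin{equation}\label{eq:pos}
\cB(f_K)\ \ge\ \frac{\theta^2}4E\Big[\mathbf 1_{\{Q_T>K\}}\int_0^Tv_t^2dt\Big]>0 .
\end{equation}
For each $K_0$ there is $n_0$, independent of $\rho$, such that $\Delta_n(f_K)>0$ for $K\le K_0$ and $n\ge n_0$. For each nonconstant increasing convex Lipschitz $f$, we have $\Delta_n(f)>0$ for all large $n$.
\item[(ii)] Assume (S) and $\rho\notin[-1/\sqrt2,0]$. For almost every $T$ and all sufficiently small $\theta>0$, there is a strike $K$ with $\cB(f_K)<0$. Hence $R^n_T\icx Q_T$ fails for all large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f=\int f_K\,w(K)dK$ with $0\le w\in C_c^\infty(0,\infty)$. Then $\varphi=f'$ is nonnegative and nondecreasing, so all four terms in (\ref{eq:key}) are nonnegative. Keeping only the last one,
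\[
\int\cB(f_K)w(K)dK=\cB(f)\ge\frac{\theta^2}4E\Big[f'(Q_T)\int_0^Tv_t^2dt\Big].
\]
The equality follows from Theorem~\ref{T:exp} by bounded convergence. Both sides of the first inequality in (\ref{eq:pos}) are right-continuous in $K$, so it holds for every $K$. The second holds because $v$ is a nondegenerate diffusion on $(0,\infty)$, so that $Q_T$ is unbounded. Theorem~\ref{T:exp} now gives $n_0$. It also gives the last assertion, since such an $f$ is, up to a constant, a mixture of calls with respect to a finite nonzero measure.

(ii) If $\rho>0$, then $\cB(f_0)=\int_0^TE[\frac14\theta^2v_t^2-\frac12\theta\rho\gamma(v_t)]dt$ is negative for small $\theta$. This is the effect found in \cite{BC}.

Now let $\rho^2>1/2$. It suffices to find $\lambda>0$ such that
\begin{equation}\label{eq:goal}
\cB(e^{-\lambda\cdot})<0\quad\text{when }\theta=0 .
\end{equation}
Indeed, $\cB$ vanishes on affine payoffs when $\theta=0$, and (\ref{eq:B}) is a polynomial in $\theta$. So for small $\theta$, the functional $\cB$ is negative on
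\[
e^{-\lambda r}-1+\lambda r=\lambda^2\int_0^\infty e^{-\lambda K}f_K(r)dK,
\]
and hence on some $f_K$.

Let $U(t,x)=E_xe^{-\lambda Q_t}$ and $\Lambda=-\ln U(T,v_0)$, and define $dP^\lambda=e^{\Lambda-\lambda Q_T}dP$. Under $P^\lambda$, the process $W$ has drift $\vartheta_t=(\eta U_x/U)(T-t,v_t)\le0$. Computing the relative entropy in two ways gives
\begin{equation}\label{eq:ent}
\tfrac12E^\lambda\int_0^T\vartheta_t^2dt+\lambda E^\lambda Q_T=\Lambda .
\end{equation}
Insert $\Phi=-\lambda e^{-\lambda r}U$ and $\theta=0$ into (\ref{eq:key}), and use $U_t=-\lambda E_x[v_te^{-\lambda Q_t}]$. We obtain
\begin{align}
\frac{e^{\Lambda}}{\lambda^2}\cB(e^{-\lambda\cdot})={}&(1-2\rho^2)E^\lambda\int_0^Tv_t^2dt+2\rho^2E^\lambda[Q_Tv_T]\notag\\
&+\frac{2\rho^2}\lambda E^\lambda\int_0^T\frac{v_t\beta(v_t)}{\eta(v_t)}\,\vartheta_t\mathbf 1_{\{v_t>0\}}dt .\label{eq:three}
\end{align}
We estimate the three terms as $\lambda\to\infty$.

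\emph{First term.} Since $U_t\le0$, equation (\ref{eq:pde}) gives $\mu U_x+\frac12\eta^2U_{xx}\le\lambda xU$. In the natural scale $y$ of the diffusion, this implies $U_{yy}\le C\lambda U$ on $J_2$. As $U$ is positive and decreasing, Taylor's formula with step $\lambda^{-1/2}$ gives $0\le CU+\lambda^{-1/2}U_y$ on $J_1$. The drift of $v$ under $P^\lambda$ is therefore $O(\sqrt\lambda)$ on $J_1$. So $v$ stays in $J_1$ until time $c\lambda^{-1/2}$ with probability at least $\frac12$, and
\[
E^\lambda\int_0^Tv_t^2dt\ge c\lambda^{-1/2}.
\]

\emph{Second term.} Regard $P^\lambda$, $\Lambda$ and $q=E^\lambda Q_T$ as functions of $T$. Differentiation gives $\Lambda'=\lambda E^\lambda v_T\geq0$ and
\[
\lambda E^\lambda[Q_Tv_T]=(\lambda^{-1}+q)\Lambda'-q'.
\]
By (\ref{eq:ent}), $0\le q\le\Lambda/\lambda$. For every $\bar T$, condition (S) now yields
\[
\int_0^{\bar T}E^\lambda[Q_Tv_T]\,dT\le\frac{\Lambda(\bar T)+\Lambda(\bar T)^2}{\lambda^2}=o(\lambda^{-1/2}).
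\]
By Fatou's lemma, $\liminf_{\lambda\to\infty}\sqrt\lambda\,E^\lambda[Q_Tv_T]=0$ for almost every $T$.

\emph{Third term.} By (A1) and (S), $x\beta^-(x)/\eta(x)\le C(1+x)^3$. Since $\vartheta\le0$, It\^o's formula gives $\ln(1+v_t)\le C+M_t$ for a $P^\lambda$-local martingale $M$ with $M_0=0$ and $\langle M\rangle\le CQ$. By the Cauchy--Schwarz and Jensen inequalities, for large $\lambda$,
\[
E^\lambda(1+v_t)^6\le C\big(E^\lambda e^{72\langle M\rangle_T}\big)^{1/2}\le C\big(E^\lambda e^{\lambda Q_T}\big)^{C/\lambda}=Ce^{C\Lambda/\lambda}\le C .
\]
By (\ref{eq:ent}), the third term is thus at most $C\sqrt\Lambda/\lambda=o(\lambda^{-1/2})$.

For almost every $T$, the negative first term in (\ref{eq:three}) therefore prevails along some sequence $\lambda\to\infty$. This proves (\ref{eq:goal}).
\end{proof}

The proofs also cover $\theta=0$, where $X$ is a martingale and $ER_T^n=EQ_T$. In that case, under (M) and (S), we have $\cB(f_K)\ge0$ for all $K$ and $T$ if and only if $\rho^2\le1/2$.

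\begin{lemma}\label{L:M}
Condition (M) holds if $\beta\le0$. It also holds if $\gamma$ is nondecreasing, $\mu$ is convex, and $x\mu(x)/\gamma(x)$ is nonincreasing.
\end{lemma}

\begin{proof}
The first case follows from $\Phi_t,\Phi_x\ge0$. In the second case $\beta\le\mu$, so it is enough to prove that
\[
Y:=\Phi_t-\mu\Phi_x=x\Phi_r+\tfrac12\eta^2\Phi_{xx}
\]
is nonnegative. By H\"ormander's theorem, $\Phi$ is smooth for $t,r,x>0$. With $k=2\mu\eta'/\eta-2\mu'$, differentiating (\ref{eq:pde}) gives
\[
(\partial_t-\cL+k)Y=(xk-\mu)\Phi_r+\tfrac12\eta^2\mu''\Phi_x .
\]
Here $xk-\mu=-2\gamma\,(x\mu/\gamma)'\ge0$. So the right side is nonnegative, and $k\ge\mu(x)/x\ge\mu'(0)$.

Let $\sigma$ be the minimum of $t$ and the exit time of $v$ from $(1/N,N)$. The process $e^{-\int_0^sk(v_u)du}Y(t-s,r+Q_s,v_s)$, stopped at $\sigma$, is a bounded supermartingale. Hence
\[
Y(t,r,x)\ge-C\,E_xY^-(t-\sigma,r+Q_\sigma,v_\sigma).
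\]
The function $Y$ is continuous, nonnegative at $t=0$, and zero at $x=0$. Also $Y^-\le\mu^+\Phi_x\le C(1+x)$. Since $E_x\bar v<\infty$, the right side tends to zero as $N\to\infty$.
\end{proof}

\section{Examples}

We consider four families, with $\xi>0$ in each:
\[
\begin{array}{llll}
\text{Heston:}&\mu=a-\kappa x,&\eta=\xi\sqrt x,&a>0,\ \kappa\ge0;\\
\text{Hull--White:}&\mu=-\kappa x,&\eta=\xi x,&\kappa\ge-3\xi^2/4;\\
\text{GARCH:}&\mu=a-\kappa x,&\eta=\xi x,&a>0,\ \kappa\ge0;\\
\text{3/2:}&\mu=ax-\kappa x^2,&\eta=\xi x^{3/2},&a\in\mathbb R,\ \kappa>0.
\end{array}
\]
The second family includes the lognormal SABR model, for which $\kappa=-\xi^2/4$.

All four satisfy (A1). They also satisfy (S). To see this, write $\eta=\xi x^\alpha$ and pass to the measure under which $W$ has constant drift $-k$. Its relative entropy is $k^2T/2$. The drift of $v^{2-\alpha}$ is now at most $C(1+v^{2-\alpha})-ckv$, so the mean of $Q_T$ is at most $C/k$. Jensen's inequality gives
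\[
-\ln Ee^{-\lambda Q_T}\le C\lambda/k+k^2T/2,
\]
which is $O(\lambda^{2/3})$ for $k=\lambda^{1/3}$.

Lemma~\ref{L:M} gives (M) in the first three families. Its first criterion covers the Hull--White model, where $\beta=-(\kappa+3\xi^2/4)x$, and its second covers the other two. Below we verify (A2) in each family and (M) in the 3/2 model. Theorems~\ref{T:exp} and~\ref{T:sign} then apply to all four. In the first two we can also control large strikes.

\begin{theorem}\label{T:order}
Consider a Heston or Hull--White model, and fix $T$ and $\theta$.
\begin{itemize}
\item[(i)] There is $n_0$ such that $R^n_T\icx Q_T$ for all $n\ge n_0$ and $\rho\in[-1/\sqrt2,0]$.
\item[(ii)] There is $\rho_0>0$ such that $R^n_T\icx Q_T$ for all $n\ge1$ and $\rho\in[-\rho_0,0]$.
\end{itemize}
For each $\rho\notin[-1/\sqrt2,0]$ there are $T$ and $\theta$ for which the order fails for all large $n$.
\end{theorem}

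The proof is given at the end of Section~\ref{S:log}.

\subsection{The Heston model}

We denote Laplace transforms by a hat. It is classical that
\[
E_xe^{-\lambda Q_t}=\exp\Big(-x\psi(t)-a\int_0^t\psi(s)ds\Big),\qquad \psi'=\lambda-\kappa\psi-\tfrac12\xi^2\psi^2,\quad\psi(0)=0 .
\]
Taking $a=0$ shows that $\psi(t)$, as a function of $\lambda$, is the Laplace exponent of a subordinator with time parameter $x$. Thus $\psi(t)=\lambda\hat\pi_t(\lambda)$ for a positive measure $\pi_t$, which has mass $\int_0^te^{-\kappa s}ds$ and is weakly continuous in $t$. Applying the generator of the subordinator,
\[
\partial_x^j\Phi(t,r,x)=\int E_x\varphi^{(j)}(r+Q_t+y)\,\pi_t^{*j}(dy),\qquad j=1,2 .
\]
Since $v$ has moments of all orders, (A2) holds with $p=4$.

Under the measure $P^\lambda$ of Section 3.2, $X$ has drift $-b_tv_t$ and $v$ has drift $a-(\kappa+\xi^2\psi(T-t))v_t$. Here and below
\[
b_t=\tfrac\theta2+\rho\xi\psi(T-t),\qquad d(s,t)=\exp\Big(-\int_s^t\big(\kappa+\xi^2\psi(T-u)\big)du\Big).
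\]
Consequently, for $s\le t$,
\begin{align}
E^\lambda v_s&=v_0d(0,s)+a\int_0^sd(u,s)du,\notag\\
E^\lambda[v_sv_t]&=E^\lambda v_s\,E^\lambda v_t+\xi^2\int_0^sd(u,s)d(u,t)E^\lambda v_u\,du .\label{eq:mom}
\end{align}
The first-order error is explicit:
\begin{equation}\label{eq:BH}
\cB(e^{-\lambda\cdot})=\lambda\,Ee^{-\lambda Q_T}\int_0^T\big\{(\lambda-b_t^2)E^\lambda v_t^2+\rho\xi b_tE^\lambda v_t\big\}dt .
\end{equation}

\begin{proposition}\label{P:heston}
In the Heston model there is $K_0$ such that $\Gamma_n(K)\ge0$ for all $K\ge K_0$, $n\ge1$ and $\rho\le0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the law $F$ of $Q_T$.} If $a=\xi^2/4$, then $v$ is distributed as the square of an Ornstein--Uhlenbeck process. The covariance operator of that process on $L^2[0,T]$ is injective and has a positive kernel. By the Perron--Frobenius--Jentzsch theorem, its eigenvalues $1/(2\lambda_j)$ satisfy $0<\lambda_1<\lambda_2\le\cdots$, and its first eigenfunction is positive. Let $m_j$ be the coefficients of $e^{-\kappa t/2}$ in the eigenbasis, so that $m_1\ne0$. The Karhunen--Lo\`eve expansion gives
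\begin{equation}\label{eq:KL}
\hat F(\lambda)=\prod_{j\ge1}(1+\lambda/\lambda_j)^{-2a/\xi^2}\exp\Big(-\frac{v_0m_j^2\lambda}{1+\lambda/\lambda_j}\Big).
\end{equation}
Since $\ln\hat F$ is linear in $(a,v_0)$, this formula holds for every $a$.

Write $F=F_1*F_2$, where $F_1$ corresponds to the factor $j=1$. It is a scaled noncentral chi-square law with positive noncentrality. Its density $p_1$ therefore decreases on some interval $[K_1,\infty)$. It is also a Poisson mixture of gamma laws with rate $\lambda_1$ and arbitrarily large shapes, so
\begin{equation}\label{eq:tail}
P(Q_T>K)\ge cK^8e^{-\lambda_1K},\qquad K\ge1 .
\end{equation}
The transform $\hat F_2$ is $O((1+|\lambda|)^{-3})$ on the strip $-\lambda_1\le\mathrm{Re}\,\lambda\le0$, because it has infinitely many gamma factors.

\emph{Step 2: a formula for $\Gamma_n$.} For $t_j<t\le t_{j+1}$, the dynamics under $P^\lambda$ give
\[
E^\lambda[(X_t-X_{t_j})v_t]=\int_{t_j}^t\big\{\rho\xi d(s,t)E^\lambda v_s-b_sE^\lambda[v_sv_t]\big\}ds .
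\]
Since $(\delta_{j+1}X)^2-\delta_{j+1}Q=2\int_{t_j}^{t_{j+1}}(X_t-X_{t_j})dX_t$, it follows that
\begin{align*}
&E\big[e^{-\lambda Q_T}(R_T^n-Q_T)\big]\\
&\qquad=2\hat F(\lambda)\iint_{D_n}\big\{b_sb_tE^\lambda[v_sv_t]+|\rho|\xi b_td(s,t)E^\lambda v_s\big\}ds\,dt .
\end{align*}
Call this quantity $\Sigma(\lambda)$. The Laplace transform of $\Gamma_n$ is $(\Sigma(0)-\Sigma(\lambda))/\lambda$.

As $\psi$ is a Laplace exponent, $d(s,t)$ is the transform of a finite positive measure. By (\ref{eq:mom}), so are $E^\lambda v_s$ and $E^\lambda[v_sv_t]=:\hat\nu_{s,t}(\lambda)$. Substitute $b_t=\frac\theta2-|\rho|\xi\lambda\hat\pi_{T-t}$ into $\Sigma$ and multiply out. There are three kinds of terms.
\begin{itemize}
\item A term with no factor $-\lambda\hat\pi$ contributes to $\Gamma_n$ the tail of a positive measure. One of these contributions is $\frac14\theta^2E[\mathbf 1_{\{Q_T>K\}}\sum_j(\delta_jQ)^2]$.
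\item A term with one such factor contributes the density of a convolution of positive measures.
\item The term with two such factors contributes $-2\rho^2\xi^2\iint_{D_n}G_{s,t}'(K)\,ds\,dt$, where $G_{s,t}$ is the density of $F*\pi_{T-s}*\pi_{T-t}*\nu_{s,t}$. By Step 1, this density is $C^1$ on $\mathbb R$ and vanishes at zero.
\end{itemize}
Since $\sum_j(\delta_jQ)^2\ge Q_T^2/n$, we conclude that
\begin{equation}\label{eq:Gam}
n\Gamma_n(K)\ge\tfrac14\theta^2K^2P(Q_T>K)-\xi^2T^2\sup_{s<t}G_{s,t}'(K)^+ .
\end{equation}

\emph{Step 3: the derivative.} Write $G_{s,t}=p_1*g$, where $g\geq0$ is the density of $F_2*\pi_{T-s}*\pi_{T-t}*\nu_{s,t}$. Let $\lambda=-\lambda_1+\varepsilon$ with $0<\varepsilon\le\lambda_1/2$. Since $Q_u\le Q_T$ for $u\le T$, formula (\ref{eq:KL}) gives
\[
0\le-\psi(u)\le-\psi(T)\le C\varepsilon^{-1},\qquad d(u,u')\le\prod_j(1+\lambda/\lambda_j)^{-2}\le C\varepsilon^{-2}.
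\]
By (\ref{eq:mom}), $\hat\pi_{T-s}\hat\pi_{T-t}\hat\nu_{s,t}\le C\varepsilon^{-8}$ at this point. The same bound holds in modulus on the vertical line through it. Inverting the transform along that line, with $\varepsilon=\lambda_1/(2+y)$, gives
\[
|g(y)|+|g'(y)|\le C(1+y)^8e^{-\lambda_1y},\qquad y\geq0,
\]
uniformly in $s$ and $t$. Finally, integration by parts gives
\[
G_{s,t}'(K)=\int_0^{K_1}p_1(y)g'(K-y)dy+p_1(K_1)g(K-K_1)+\int_{K_1}^\infty p_1'(y)g(K-y)dy .
\]
The last integral is nonpositive, so $G_{s,t}'(K)\le CK^8e^{-\lambda_1K}$ for large $K$. The result follows from (\ref{eq:tail}) and (\ref{eq:Gam}).
\end{proof}

Without a condition such as (M), no nonzero correlation is safe.

\begin{example}[No mean reversion]
Take the Heston equation with $\kappa<0$, and any $\rho\ne0$. Assumptions (A1) and (A2) still hold. Let $\lambda=4\rho^2\kappa^2/\xi^2$. At $\theta=0$, the integral in (\ref{eq:BH}) equals
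\[
v_0^2\int_0^T\big(\lambda-\rho^2\xi^2\psi(T-t)^2\big)d(0,t)^2dt+O(v_0),\qquad v_0\to\infty .
\]
The function $\psi$ increases to a limit greater than $2|\kappa|/\xi^2$, so $d(0,t)\le Ce^{-ct}$ uniformly in $T$. By dominated convergence, the coefficient of $v_0^2$ is negative for large $T$. Then (\ref{eq:goal}) holds for large $v_0$, and for small $\theta$ the order fails for all large $n$.
\end{example}

\subsection{Lognormal and rough volatility}\label{S:log}

In the Hull--White and GARCH models, $v_t$ and $Q_t$ are affine in the starting point, with coefficients having moments of all orders. So (A2) holds with $p=4$.

We treat large strikes in a wider class. Let $0<H\le\frac12$, let $\zeta$ be a positive H\"older continuous function on $[0,T]$, and set
\begin{equation}\label{eq:rB}
v_t=\zeta(t)\exp\Big(\xi\int_0^t(t-s)^{H-1/2}dW_s\Big).
\end{equation}
For $H=\frac12$ this includes the Hull--White model. For $H<\frac12$ it is the rough Bergomi model of \cite{BFG}.

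\begin{theorem}\label{T:rough}
In the rough Bergomi model, for any $T$ and $\theta$, there is $n_0$ such that $R^n_T\icx Q_T$ for all $n\ge n_0$ and all $\rho\le0$. For these $n$ and $\rho$ and each $K\geq0$,
\[
\Delta_n(f_K)\ge c_K|\rho|\,n^{-H-1/2},\qquad c_K>0 .
\]
\end{theorem}

This follows from the next estimate.

\begin{proposition}\label{P:log}
In the model (\ref{eq:rB}) there are $c$, $C$ and $N$ such that, for all $n\geq1$, $K\ge0$ and $\rho\le0$,
\[
\Gamma_n(K)\ge|\rho|\,h^{H+1/2}P(Q_T>K)\Big\{\frac{c(1+K)^{3/2}}{\ln^N(2+K)}-Ch^{3/2-3H}\ln^{5N}(2+K)\Big\}.
\]
\end{proposition}

\begin{proof}
Let $D_t$ denote the Malliavin derivative with respect to $W$, and put $\cA_t=\rho\sqrt{v_t}D_t-\frac\theta2v_t$. The duality between the derivative and the It\^o integral \cite[Section 1.3]{Nualart} gives $E[G\int u\,dX]=\int E[u_t\cA_tG]dt$ for adapted $u$ and smooth functionals $G$ of $W$ with sufficient moments. Let $\varphi\in C_b^\infty$ be nonnegative and nondecreasing. Applying the duality twice,
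\[
E\big[\varphi(Q_T)(R_T^n-Q_T)\big]=2\iint_{D_n}E\big[\cA_s\cA_t\varphi(Q_T)\big]ds\,dt .
\]
All Malliavin derivatives of $v$ and $Q_T$ are nonnegative, and $D_sv_t\ge\xi h^{H-1/2}v_t$ for $(s,t)\in D_n$. Discarding nonnegative terms,
\begin{equation}\label{eq:AA}
\cA_s\cA_t\varphi(Q_T)\ge c|\rho|h^{H-1/2}\sqrt{v_s}\,v_t\,\varphi(Q_T)+\rho^2G\,\varphi''(Q_T),
\end{equation}
where $G=\sqrt{v_sv_t}\,D_sQ_T\,D_tQ_T$. Note that $0\le G\le C\bar v^3$.

Choose $\alpha>0$ below both $H$ and the H\"older exponent of $\zeta$. Let $\Xi$ be $1+|W_T|$ plus the $\alpha$-H\"older seminorm of $\ln v$ on $[0,T]$. By Fernique's theorem, $Ee^{c\Xi^2}<\infty$. Take an interval $I\subset[0,T]$ of length $T\Xi^{-1/\alpha}$ containing a maximum point of $v$. Then $v\ge c\bar v$ on $I$. By the Cauchy--Schwarz inequality, $D_n\cap I^2$ has area at least $|I|^2/(2n)$. Therefore
\begin{equation}\label{eq:gain}
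\iint_{D_n}\sqrt{v_s}\,v_t\,ds\,dt\ge ch\,\bar v^{3/2}\,\Xi^{-2/\alpha}.
\end{equation}

For the second term of (\ref{eq:AA}) we integrate by parts along $\partial=\int_0^TD_u\,du$. Since $\partial v_t=\xi t^{H+1/2}v_t/(H+\frac12)$, we have
\[
\partial Q_T\ge c\bar v|I|^2,\qquad |\partial^jG|\le CG,\qquad|\partial^{j+1}Q_T|\le C\,\partial Q_T\qquad(j=1,2).
\]
In particular $1/\partial Q_T$ has moments of all orders. Two applications of the formula
\[
E[Y\varphi'(Q_T)]=E\big[\varphi(Q_T)(W_T-\partial)(Y/\partial Q_T)\big]
\]
give, with $N=2+4/\alpha$,
\[
\big|E[G\varphi''(Q_T)]\big|\le CE\Big[\varphi(Q_T)\frac{(1+W_T^2)G}{(\partial Q_T)^2}\Big]\le CE\big[\varphi(Q_T)\,\bar v\,\Xi^N\big].
\]
Combine this with (\ref{eq:AA}) and (\ref{eq:gain}), and let $\varphi$ tend boundedly to $\mathbf 1_{(K,\infty)}$. Then
\begin{align*}
\Gamma_n(K)&\ge|\rho|\,E\Big[\mathbf 1_{\{Q_T>K\}}\big(ch^{H+1/2}\bar v^{3/2}\Xi^{-N}-Ch\,\bar v\,\Xi^N\big)\Big]\\
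&\ge|\rho|\,E\Big[\mathbf 1_{\{Q_T>K\}}\big(ch^{H+1/2}\bar v^{3/2}\Xi^{-N}-Ch^{2-2H}\Xi^{5N}\big)\Big],
\end{align*}
where the second line uses Young's inequality with exponents $3/2$ and $3$.

On $\{Q_T>K\}$ we have $\bar v\ge\max(v_0,K/T)\ge c(1+K)$. By Jensen's inequality, $\ln(Q_T/T)$ dominates the nondegenerate Gaussian variable $T^{-1}\int_0^T\ln v_t\,dt$. Hence $P(Q_T>K)\ge\exp(-C\ln^2(2+K))$, and so
\[
E\big[e^{c\Xi^2}\mid Q_T>K\big]\le\exp\big(C\ln^2(2+K)\big).
\]
It follows that $E[\Xi^{5N}\mid Q_T>K]\le C\ln^{5N}(2+K)$. By Jensen's inequality again, $E[\Xi^{-N}\mid Q_T>K]\ge c\ln^{-N}(2+K)$. Inserting these bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\protect\ref{T:rough}]
For $H<\frac12$ we have $h^{3/2-3H}\to0$. So for large $n$, the second term in the braces of Proposition~\ref{P:log} is at most half of the first, for all $K$ at once. Now use (\ref{eq:lower}).
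\end{proof}

\begin{proof}[Proof of Theorem~\protect\ref{T:order}]
By (\ref{eq:lower}) and Propositions~\ref{P:heston} and~\ref{P:log}, there is $K_0$ such that $\Delta_n(f_K)\ge0$ for all $K\ge K_0$, $n\geq1$ and $\rho\le0$. Theorem~\ref{T:sign}(i) covers $K\le K_0$, which proves (i).

For (ii), it remains to consider $K\le K_0$ and the finitely many $n<n_0$. At $\rho=0$, conditioning on $W$ gives
\[
\Delta_n(f_K)\geq\Gamma_n(K)\ge\frac{\theta^2}4E\Big[\mathbf 1_{\{Q_T>K_0\}}\sum_j(\delta_jQ)^2\Big]>0 .
\]
The variable $R^n_T$ is $L^1$-continuous in $\rho$. Hence $\Delta_n(f_K)$ is continuous in $\rho$, uniformly in $K$, and (ii) follows. The last assertion is Theorem~\ref{T:sign}(ii).
\end{proof}

\subsection{The 3/2 model}

The range $\kappa>0$ is the one in which \cite{JKLP} proves convergence of the variance swap. Let $\tilde v$ be the solution with $a=0$ and $\tilde v_0=1$, and put $\tilde Q_y=\int_0^y\tilde v_s\,ds$. A deterministic time change shows that, in law under $P_x$,
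\[
v_t=xe^{at}\tilde v_y,\qquad Q_t=\tilde Q_y,\qquad y=x\int_0^te^{as}ds .
\]
The process $4/(\xi^2\tilde v)$ is a squared Bessel process of dimension $4+4\kappa/\xi^2$. Its negative moments give
\[
E\tilde v_y^{\,q}\le C(1+y)^{-q},\qquad 0<q<2+2\kappa/\xi^2 .
\]

We have $\Phi(t,r,x)=\Psi(r,y)$, where $\Psi(r,y)=E\varphi(r+\tilde Q_y)$. It\^o's formula, with (\ref{eq:bdg}) controlling the stochastic integral, gives
\[
\Psi_y=E\big[\tilde v_y\,\varphi'(r+\tilde Q_y)\big],\qquad\Psi_{yy}=E\big[\tilde v_y^2\,(\varphi''-\kappa\varphi')(r+\tilde Q_y)\big].
\]
Hence $|\partial_x^j\Phi|\le C\|\varphi\|_{C^2}(1+x)^{-j}$ for $j=1,2$, and (A2) holds with $p=2$. Moreover $\beta(x)\le ax$, and for nondecreasing $\varphi$ we have $\Phi_t-ax\Phi_x=x\Psi_y\ge0$. This is (M). Theorems~\ref{T:exp} and~\ref{T:sign} now yield the following.

\begin{example}
Consider the 3/2 model with $\kappa>0$.
\begin{itemize}
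\item[(i)] For variance swaps, volatility swaps, calls and puts, the error of the continuous approximation is $T\cB(f)/n+o(1/n)$.
\item[(ii)] If $-1/\sqrt2\le\rho\le0$, the approximation underprices all calls in any given bounded range of strikes once $n$ is large.
\item[(iii)] If $\rho<-1/\sqrt2$, then for almost every maturity and every sufficiently low level of volatility, it overprices some call for all large $n$.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{BNS} O.~E. Barndorff-Nielsen and N.~Shephard. Econometric analysis of realized volatility and its use in estimating stochastic volatility models. \emph{J. R. Stat. Soc. B} 64 (2002), 253--280.

\bibitem{BFG} C.~Bayer, P.~Friz and J.~Gatheral. Pricing under rough volatility. \emph{Quant. Finance} 16 (2016), 887--904.

\bibitem{BC} C.~Bernard and Z.~Cui. Prices and asymptotics for discrete variance swaps. \emph{Appl. Math. Finance} 21 (2014), 140--173.

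\bibitem{BCM} C.~Bernard, Z.~Cui and D.~McLeish. Convergence of the discrete variance swap in time-homogeneous diffusion models. arXiv:1310.0099.

\bibitem{Buehler} H.~B\"uhler. \emph{Volatility Markets: Consistent Modeling, Hedging and Practical Implementation}. PhD thesis, TU Berlin, 2006.

\bibitem{DFG} G.~Drimus, W.~Farkas and E.~Gourier. Valuation of options on discretely sampled variance: a general analytic approximation. \emph{J. Comput. Finance} 20(2) (2016), 39--66.

\bibitem{GK} C.~Griessler and M.~Keller-Ressel. Convex order of discrete, continuous, and predictable quadratic variation and applications to options on variance. \emph{SIAM J. Financial Math.} 5 (2014), 1--19.

\bibitem{JKLP} R.~Jarrow, Y.~Kchia, M.~Larsson and P.~Protter. Discretely sampled variance and volatility swaps versus their continuous approximations. \emph{Finance Stoch.} 17 (2013), 305--324.

\bibitem{KS} I.~Karatzas and S.~Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

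\bibitem{KM} M.~Keller-Ressel and J.~Muhle-Karbe. Asymptotic and exact pricing of options on variance. \emph{Finance Stoch.} 17 (2013), 107--133.

\bibitem{Lucic} V.~Lucic. Gatheral's conjecture revisited. arXiv:2609.05047.

\bibitem{Nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{Sepp} A.~Sepp. Pricing options on realized variance in the Heston model with jumps in returns and volatility. Part II: an approximate distribution of discrete variance. \emph{J. Comput. Finance} 16 (2012).

\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{ZK} W.~Zheng and Y.~K. Kwok. Pricing options on discrete realized variance with partially exact and bounded approximations. \emph{Quant. Finance} 15 (2015).

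\end{thebibliography}

\end{document}
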